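\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Kbar}{{\overline{K}}}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the trichotomy for local arboreal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(z)=z^p-c$ be defined over a finite extension $K$ of $\Q_p$.
Anderson, Hamblen, Poonen, and Walton showed that the field generated by the iterated preimages of a point of $K$
behaves in one of three ways, according to whether $v(c)$ is less than, equal to, or greater than $-p/(p-1)$.
We give a short proof of their theorem, in which all three cases are read off from
the factorization of $f^n(z)-w$ into linear factors.
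\end{abstract}

\maketitle

\section{Introduction}

\subsection{Arboreal Galois representations}

Fix a prime $p$, a finite extension $K$ of $\Q_p$, and an algebraic closure $\Kbar$.
Write $v$ for the valuation on $\Kbar$ with $v(p)=1$.
Let $f(z)=z^p-c$ with $c\in K^\times$, and write $f^n$ for its $n$th iterate.
For $w\in\Kbar$, the $p^n$ roots of $f^n(z)-w$, listed with multiplicity, form a multiset $f^{-n}(w)$.
A point $a\in K$ determines a tower of Galois extensions $K_n=K(f^{-n}(a))$ of $K$, whose union we call $K_\infty$.
This is the field cut out by the \defi{arboreal representation}, the action of $\Gal(\Kbar/K)$ on the tree of iterated preimages of $a$.

Let $e_n$ be the ramification index of $K_n/K$.
The extension $K_\infty/K$ is \defi{finitely ramified} if the $e_n$ are bounded, or equivalently if $v(K_\infty^\times)$ is discrete.
It is \defi{infinitely wildly ramified} if the power of $p$ dividing $e_n$ is unbounded.

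\subsection{The trichotomy}

Our purpose is to reprove the main theorem of Anderson, Hamblen, Poonen, and Walton.

\begin{theorem}[{\cite[Theorem~1.3]{AHPW}}]
\label{T:main}\hfill
\begin{enumerate}[\upshape (a)]
\item For $v(c)<-p/(p-1)$, the degree $[K_\infty:K]$ is finite.
\item For $v(c)=-p/(p-1)$, the degree $[K_\infty:K]$ is infinite, and $K_\infty/K$ is finitely ramified
exactly when $v(a-b)\ge 0$ for some fixed point $b\in\Kbar$ of $f$.
\item For $v(c)>-p/(p-1)$, the extension $K_\infty/K$ is infinitely wildly ramified.
\end{enumerate}
\end{theorem}

In \cite{AHPW}, each $f^n(z)-a$ is assumed to be separable; we will not need this.

The original proof computes the Newton polygon of $f(z+y)-f(y)-d$ and uses it to follow distances between preimages from one level of the tree to the next.
Lee, Manes, and Truong \cite{LMT} treat $z^\ell-c$ for every $\ell$ divisible by $p$, through a more detailed study of the same polygon.
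Results related to~(c) for wider classes of polynomials are due to Feiner \cite{Feiner},
for postcritically bounded polynomials with potential good reduction (for our $f$, this means $v(c)\ge0$),
and to Barcau and Pa\c{s}ol \cite{BP}, for single backward orbits of monic integral polynomials with inseparable reduction.

The proof below uses no Newton polygons. It compares with the earlier work as follows.
\begin{itemize}
\item
For (a), the argument of \cite[\S4]{AHPW} first finds the structure of the Galois group, in order to show that one preimage generates $K_n$,
and then analyzes a piecewise linear recursion along a chosen branch.
We need neither step: an average shows that every point at level $n+1$ is close to some point at level $n$.
This is the classical pairing of continuity of roots with Krasner's lemma (see \cite[II, \S2]{Lang}), applied to consecutive levels.
\item
For (b), the ideas of measuring distance to a fixed point, translating by $a$, and counting residues all come from \cite[Theorem~5.1]{AHPW}.
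Here the count is a by-product of separability, so the inductive study of distances within a level can be omitted.
\item
For (c), \cite[\S\S6--7]{AHPW} gives four separate inductions, depending on $v(a)$ and $v(c)$.
We replace them with one descent, which computes no valuation exactly.
Producing differences of arbitrarily small positive valuation is already the strategy of \cite[Theorem~6.1]{AHPW} and \cite[Proposition~3.1]{BP},
and the clustering of preimages of congruent points is used in \cite[\S5]{Feiner}.
\end{itemize}
The longer arguments of \cite{AHPW} also give information about Galois groups and higher ramification groups.
That information is not part of Theorem~\ref{T:main}, and we do not reprove it.

\subsection{Outline of the paper}

Section~\ref{S:lemmas} records two identities and a bound on the size of preimages.
Sections \ref{S:below}, \ref{S:at}, and~\ref{S:above}, which are independent of each other, prove parts (a), (b), and~(c) of Theorem~\ref{T:main}.
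Only basic facts about local fields, as in \cite{Serre}, are assumed.

\section{General lemmas}
\label{S:lemmas}

Since $f^n$ is monic, for all $x,w\in\Kbar$ we have
\begin{equation}
\label{E:sum}
v(f^n(x)-w)=\sum_{y\in f^{-n}(w)}v(x-y).
\end{equation}
The roots of $f(z)-f(x)$ are the $\zeta x$ with $\zeta$ in the group $\mu_p$ of $p$th roots of unity.
For $\zeta\ne1$ we have $v(\zeta-1)=1/(p-1)$, so
\begin{equation}
\label{E:siblings}
v(\zeta x-x)=v(x)+\frac1{p-1}.
\end{equation}

The following is a variant of \cite[Lemma~3.2]{AHPW}.

\begin{lemma}
\label{L:size}
Let $x\in f^{-n}(a)$.
\begin{enumerate}[\upshape (a)]
\item We have $v(x)\ge\min\{0,\;v(c)/p,\;v(a)/p^n\}$.
\item If $n\ge1$ and $v(c)<\min\{0,\;v(a)/p^{n-1}\}$, then $v(x)=v(c)/p$.
\end{enumerate}
\end{lemma}

\begin{proof}\hfill
\begin{enumerate}[\upshape (a)]
\item This is clear for $n=0$. For $n\ge1$, induction gives
\[
p\,v(x)=v(c+f(x))\ge\min\{v(c),\;0,\;v(c)/p,\;v(a)/p^{n-1}\}.
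\]
The term $v(c)/p$ may be dropped, because it lies between $0$ and $v(c)$.
\item Part (a) gives $v(f(x))>v(c)$, so $p\,v(x)=v(c+f(x))=v(c)$.\qedhere
\end{enumerate}
\end{proof}

\section{Sufficiently negative valuation}
\label{S:below}

\begin{theorem}
\label{T:below}
If $v(c)<-p/(p-1)$, then $K_{n+1}=K_n$ for all large $n$.
\end{theorem}

\begin{proof}
Put $\delta=v(c)/p+1/(p-1)$, so $\delta<0$, and let $m$ be the minimum of $v(w-a)$ over $w\in f^{-1}(a)$.
Let $n$ be so large that $m/p^n>\delta$ and $v(a)/p^n>v(c)$, and let $x\in f^{-(n+1)}(a)$.
Since $f^n(x)\in f^{-1}(a)$, equation~\eqref{E:sum} gives
\[
\sum_{y\in f^{-n}(a)}v(x-y)=v(f^n(x)-a)\ge m.
\]
The sum has $p^n$ terms, so $v(x-y)\ge m/p^n>\delta$ for some $y\in f^{-n}(a)$.

Let $\sigma\in\Gal(\Kbar/K_n)$.
It fixes $y$ and preserves $v$, so $v(\sigma x-x)\ge v(x-y)>\delta$.
It also fixes $f(x)$, so $\sigma x=\zeta x$ for some $\zeta\in\mu_p$.
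If $\zeta\ne1$, then \eqref{E:siblings} and Lemma~\ref{L:size}(b) give $v(\sigma x-x)=\delta$, a contradiction.
Hence every such $\sigma$ fixes $x$, and $x\in K_n$.
\end{proof}

\begin{remark}
The same proof yields the explicit cutoffs of \cite[Theorem~4.3]{AHPW}.
Suppose in addition that $v(a)\ge v(c)/p$.
Then $v(a)/p^n>v(c)$ for all $n\ge0$, and $m\ge v(c)/p$ by Lemma~\ref{L:size}(b).
So $K_\infty=K_n$ as soon as $v(c)/p^{n+1}>\delta$, which for $n\ge1$ is the condition
\[
v(c)<-\frac{p^{n+1}}{(p^n-1)(p-1)}.
\]
\end{remark}

\section{Special negative valuation}
\label{S:at}

\begin{theorem}
\label{T:at}
Suppose that $v(c)=-p/(p-1)$.
Choose any fixed point $b\in\Kbar$ of $f$, and put $D=\{x\in\Kbar: v(x-b)\ge0\}$.
\begin{enumerate}[\upshape (a)]
\item If $a\notin D$, then $K_\infty/K$ is not finitely ramified, and in particular is infinite.
\item If $a\in D$, then $K_\infty/K$ is unramified and infinite.
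\end{enumerate}
\end{theorem}

\begin{proof}
The equation $b^p-b=c$ forces $v(b)<0$, and then $v(b)=v(c)/p=-1/(p-1)$.
By~\eqref{E:siblings}, all the preimages $\zeta b$ of $b$ lie in $D$.
Therefore \eqref{E:sum}, with $n=1$ and $w=b$, shows that $f(D)\subseteq D$ and that
\begin{equation}
\label{E:outside}
v(f(x)-b)=p\,v(x-b)<0\qquad\text{for }x\notin D.
\end{equation}
In particular, $x\in D$ if and only if $f(x)\in D$.

\begin{enumerate}[\upshape (a)]
\item
By~\eqref{E:outside}, each $x\in f^{-n}(a)$ has $v(x-b)=v(a-b)/p^n$.
These numbers are nonzero and tend to $0$, so the value group of $K_\infty(b)$ is not discrete.
Neither is that of $K_\infty$, which has index at most $[K_\infty(b):K_\infty]\le p$ in it.
\item
The field $K_n$ is the splitting field of the monic polynomial $g(z)=f^n(z+a)-a\in K[z]$.
The roots of $g$ are integral, because $a$ and $f^{-n}(a)$ lie in $D$; hence so are its coefficients.
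Every $x\in D$ has $v(x)=-1/(p-1)$, so $f'(x)=px^{p-1}$ is a unit.
By the chain rule, $g'$ takes a unit value at each root of $g$.
Thus the reduction of $g$ has $p^n$ distinct roots.
By Hensel's lemma, $K_n/K$ is unramified.
The residue field of $K_n$ contains these $p^n$ roots, so $[K_n:K]\to\infty$.\qedhere
\end{enumerate}
\end{proof}

\section{Insufficiently negative or nonnegative valuation}
\label{S:above}

\begin{theorem}
\label{T:above}
If $v(c)>-p/(p-1)$, then the power of $p$ dividing $e_n$ is unbounded.
\end{theorem}

\begin{proof}
Write $x\equiv y$ when $v(x-y)>0$; this is an equivalence relation on $\Kbar$.
By Lemma~\ref{L:size}(a), there is an $N\ge1$ such that $v(x)>-1/(p-1)$ for all $x$ in the set $S=\bigcup_{n\ge N}f^{-n}(a)$.
This set is closed under taking preimages and under multiplication by $\mu_p$.
By~\eqref{E:siblings},
\begin{equation}
\label{E:congruent}
\zeta x\equiv x\qquad\text{for all }x\in S\text{ and }\zeta\in\mu_p.
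\end{equation}
Consider the following set of positive elements of $v(K_\infty^\times)$:
\[
\Delta=\{v(x-y): x,y\in S,\ x\equiv y,\ x\ne y\}.
\]
Since $0$ is not a preimage of itself, $S$ has a nonzero element, so $\Delta$ is nonempty by~\eqref{E:congruent}.

Take $x,y\in S$ with $v(x-y)\in\Delta$, and choose $x'\in f^{-1}(x)$. By~\eqref{E:sum},
\[
v(x-y)=\sum_{y'\in f^{-1}(y)}v(x'-y').
\]
The left side is positive, so $x'\equiv y'$ for some $y'$, and then for every $y'$ by~\eqref{E:congruent}.
Also $x'\ne y'$, because $x\ne y$.
Thus every element of $\Delta$ is a sum of $p$ elements of $\Delta$, and so $\Delta$ has no least element.
It follows that $v(K_\infty^\times)$ is not discrete; that is, the $e_n$ are unbounded.

Finally, $K_n(\mu_p)$ is built from $K(\mu_p)$ by adjoining $p$th roots one at a time, and each step has degree $1$ or $p$.
Since $e_n$ divides $[K_n(\mu_p):K]$, its prime-to-$p$ part is at most $[K(\mu_p):K]\le p-1$.
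Its $p$-part must therefore be unbounded.
\end{proof}

\end{document}
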